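\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\N{{\mathcal N}}
\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\V{{\mathcal V}}
\def\Res{{\mathcal R}}
\def\HH{\hat H^{1}}
\def\eps{\varepsilon}
\def\weak{\rightharpoonup}
\def\Proof{\noindent\textit{Proof. }}
\def\qed{\hfill$\square$\goodbreak\medskip}

\title{Stationary spheres of every volume for capillarity functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
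\noindent
We study volume-constrained critical points, of the type of the sphere, for the sum of the area and of a volume integral with weight $K$. Caldiroli and Iacopetti found such points along a sequence of volumes tending to zero, when $K$ is positive and satisfies smallness and decay conditions. We prove that they exist at every nonzero volume, for every $C^1$ weight vanishing at infinity. They are embedded for small volumes, and in general they are branched coverings of embedded spheres. Under explicit bounds on $K$ we also obtain, at every volume, critical points which are not multiply covered, and these are embedded when $\sup|K(p)p|$ is below an absolute constant. An example shows that embedded solutions need not exist without a bound of this kind.
\end{abstract}

\section{Introduction}

A drop in equilibrium in a potential $K\colon\R^3\to\R$ is bounded by a surface whose mean curvature is $\lambda-K$, the constant $\lambda$ being the multiplier of the volume constraint. Here the mean curvature is the sum of the principal curvatures, so it equals $2$ on the unit sphere with its outer normal. To look for equilibria of the type of the sphere, one considers maps $u$ from $\S^2=\R^2\cup\{\infty\}$ to $\R^3$ and the functionals
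$$
\F_K(u)=\int_{\R^2}\big(|u_x\wedge u_y|+Q_K(u)\cdot u_x\wedge u_y\big),\qquad
\V(u)=\frac13\int_{\R^2}u\cdot u_x\wedge u_y ,
$$
where $Q_K(p)=p\int_0^1K(sp)s^2\,ds$, so that $\mathrm{div}\,Q_K=K$. They are called the capillarity functional and the algebraic volume.

As in \cite{CI}, $\mathrm{Crit}_{\F_K}(t)$ is the set of maps $u\in H^1(\S^2,\R^3)$, with $\V(u)=t$ and $u_x\wedge u_y\ne0$ a.e., at which $\F_K-\lambda\V$ has zero derivative along $C_c^\infty(\R^2,\R^3)$ for some $\lambda\in\R$. If $Q_K$ is unbounded, only bounded maps are considered.

We call \emph{stationary sphere of volume $t\neq0$} a weakly conformal map $u\in C^2(\S^2,\R^3)$ such that $\V(u)=t$ and
\begin{equation}\label{eq:H}
\Delta u=(K(u)-\lambda)\,u_x\wedge u_y\quad\text{on }\R^2
\end{equation}
for some $\lambda\in\R$. Such maps belong to $\mathrm{Crit}_{\F_K}(t)$ (Lemma \ref{L:crit}). A stationary sphere is \emph{simple} if it is not of the form $u_0\circ g$, with $u_0$ a stationary sphere and $g$ a rational map of degree at least two.

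The problem has been studied in \cite{C15} and \cite{CI} under the assumptions
\begin{itemize}
\item[$(K_1)$] $k_0:=\sup_{p\in\R^3}|K(p)p|<2$,
\item[$(K_2)$] $K(p)p\to0$ as $|p|\to\infty$.
\end{itemize}
Caldiroli \cite{C15} found minimizers of volume $t>0$ when $K\le0$ and $K\not\equiv0$ on a ball of larger volume. He needed either a bound on the radial derivative of $K$, or the condition $2^{2/3}(2+k_0)<(2-k_0)^2$, that is, $k_0<0.151\ldots$ He also showed that for $K>0$ there is no minimizer of small positive volume. In that case Caldiroli and Iacopetti obtained the following result.

\begin{Theorem}[\cite{CI}]\label{T:CI}
If $K\in C^{1,\alpha}(\R^3)$ is positive and satisfies $(K_1)$--$(K_2)$ with $k_0<2(2^{1/3}-1)$, then $\mathrm{Crit}_{\F_K}(t_n)\neq\varnothing$ for some sequence $t_n\to0^+$.
\end{Theorem}

They suggested that a finite-dimensional reduction might give all small positive volumes. Our main result gives all volumes, with no condition on the sign, the size or the rate of decay of $K$.

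\begin{Theorem}\label{T:main}
Let $K\in C^1(\R^3)$ and assume that $K(p)\to0$ as $|p|\to\infty$. Then:
\begin{itemize}
\item[(i)] there is $t_0>0$ such that an embedded stationary sphere of volume $t$ exists whenever $0<|t|<t_0$;
\item[(ii)] for every $t\ne0$ the set $\mathrm{Crit}_{\F_K}(t)$ contains infinitely many stationary spheres with distinct images.
\end{itemize}
\end{Theorem}

Part (ii) follows from (i) by taking branched coverings, which are admitted in $\mathrm{Crit}_{\F_K}(t)$. This step needs a whole interval of volumes, so it cannot be applied to Theorem \ref{T:CI}. From the geometric point of view one also wants solutions which are not coverings, and our second result provides them. Let $S=\sqrt[3]{36\pi}$.

\begin{Theorem}\label{T:simple}
Let $K\in C^1(\R^3)$ satisfy $(K_1)$--$(K_2)$ and let $t\ne0$. There is a simple stationary sphere $u$ of volume $t$, with $\F_K(u)\le(1+k_0/2)S|t|^{2/3}$, in each of the following cases:
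\begin{itemize}
\item[(a)] $|t|$ is larger than a constant depending on $K$;
\item[(b)] $k_0\le1/5$;
\item[(c)] $tK\ge0$ on $\R^3$ and $k_0\le9/20$;
\item[(d)] $tK\le0$ on $\R^3$ and $k_0<2(2^{1/3}-1)$. In this case $u$ minimizes $\F_K$ at volume $t$.
\end{itemize}
Moreover, there is an absolute constant $k_*>0$ such that, if $k_0\le k_*$, then $u$ is an embedding, for every $t\neq0$.
\end{Theorem}

One may ask whether Theorem \ref{T:main} holds with embedded surfaces at all volumes. It does not, even if any genus is allowed.

\begin{Theorem}\label{T:no}
There exist $t>0$ and a negative function $K$ in the Schwartz class such that, for every $\lambda\in\R$, no compact connected embedded $C^2$ surface enclosing volume $t$ has mean curvature $\lambda-K$.
\end{Theorem}

We do not claim that the constants in Theorem \ref{T:simple} are sharp. Under $(K_1)$--$(K_2)$ alone, our solutions are simple for $|t|$ outside a compact subset of $(0,\infty)$. Whether simple solutions exist at the remaining volumes, when (b)--(d) fail, is left open. This includes the part $9/20<k_0<2(2^{1/3}-1)=0.519\ldots$ of the range in Theorem \ref{T:CI}.

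The reduction used for Theorem \ref{T:main} is modelled on the work of Ye \cite{Ye}, Pacard and Xu \cite{PX} and Nardulli \cite{Na} on small constant mean curvature spheres in manifolds. For prescribed mean curvature without a volume constraint, see \cite{C04,CM04,EFP}.

For Theorem \ref{T:simple} we keep the minimax class and the barycenter argument of \cite{CI}, which go back to Bahri and Li \cite{BL}. In \cite{CI}, bubbles of smaller volume are excluded by assuming, for a contradiction, that none exists. This is why only a sequence of volumes is reached. Here we work at one fixed volume. We show that a noncompact Palais--Smale sequence splits into two parts which obey a scaling identity with the same multiplier. This forces the two volumes to be comparable, and then the energy is too high. Our compactness argument uses the method of Lions \cite{Li} in place of the blow-up analysis of \cite{CM07,C09}; see also \cite{Be} for weak limits of Palais--Smale sequences.

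Section 2 collects notation and basic inequalities, and Section 3 contains the reduction. Sections 4 and 5 deal with compactness and with the minimax scheme. Theorems \ref{T:main} and \ref{T:simple} are proved in Section 6, and Theorem \ref{T:no} in Section 7.

\section{Preliminaries}

We write $\HH$ for $H^1(\S^2,\R^3)$ in stereographic coordinates, and we set
$$
\A(u)=\int_{\R^2}|u_x\wedge u_y|,\qquad \D(u)=\frac12\int_{\R^2}|\nabla u|^2,
$$
$$
\Q(u)=\int_{\R^2}Q_K(u)\cdot u_x\wedge u_y,\qquad \P(u)=\int_{\R^2}K(u)u\cdot u_x\wedge u_y,
$$
$$
\E=\D+\Q,\qquad \G=2\D+\P,\qquad M_t=\{u\in\HH~|~\V(u)=t\}.
$$
Exchanging $x$ and $y$ turns the problem for $(K,t)$ into the problem for $(-K,-t)$. Hence \emph{from now on $t>0$}.

\begin{Lemma}\label{L:crit}
Let $K\in C^1(\R^3)$ and let $u$ be a stationary sphere of volume $t$. Then $u\in\mathrm{Crit}_{\F_K}(t)$, $\F_K(u)=\E(u)$ and $\G(u)=3\lambda t$. If $g$ is a rational map of degree $N\geq1$, then $u\circ g$ is a stationary sphere with the same multiplier, with volume $Nt$ and energy $N\E(u)$.
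\end{Lemma}

\Proof
The branch points of $u$ are finitely many (see \cite{GOR}). By dominated convergence, $s\mapsto\A(u+s\varphi)$ is then differentiable at $0$ for $\varphi\in C_c^\infty$. Since $\A\le\D$, with equality at $u$, its derivative is $\D'(u)[\varphi]$. So (\ref{eq:H}) says that $u\in\mathrm{Crit}_{\F_K}(t)$. Testing (\ref{eq:H}) with $u$ gives $\G(u)=3\lambda t$. Under composition with $g$, both sides of (\ref{eq:H}) and all the integrands acquire the factor $|g'|^2$.
\qed

In the rest of this section and in Sections 4 and 5, $K\in C^1(\R^3)$ satisfies $(K_1)$--$(K_2)$, and $\kappa$ is a number with $k_0/2\le\kappa<1$. We use the following known facts, for which we refer to \cite{C15} and \cite[Sections 2 and 5]{CI}.

The space $\R^3+C_c^\infty(\R^2,\R^3)$ is dense in $\HH$. The volume extends to a continuous, translation invariant cubic form on $\HH$, and $S|\V|^{2/3}\le\A\le\D$. Wente's inequality states that
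\begin{equation}\label{eq:Wente}
\Big|\int_{\S^2}a\,db\wedge dc\Big|\le C\|\nabla a\|_2\|\nabla b\|_2\|\nabla c\|_2\qquad(a,b,c\in H^1(\S^2),\ a\in L^\infty).
\end{equation}
The fields $Q_K(p)$ and $K(p)p$ vanish at infinity. The functionals $\Q$ and $\P$ are continuous, and
\begin{equation}\label{eq:basic}
|\Q|\le\kappa\D,\qquad 2(1-\kappa)\D\le\G\le2(1+\kappa)\D .
\end{equation}
For $u\in\HH$, $\varphi\in\HH\cap L^\infty$ and $s>0$ one has
\begin{gather}
\label{eq:dQ}
\Q(u+\varphi)-\Q(u)=\int_0^1\!\!\int_{\R^2}K(u+r\varphi)\,\varphi\cdot(u+r\varphi)_x\wedge(u+r\varphi)_y\,dx\,dy\,dr,\\
\label{eq:scale}
\frac{d}{ds}\E(su)=\frac{\G(su)}{s}.
\end{gather}
Weak solutions of (\ref{eq:H}) in $\HH$ are of class $C^2$ on $\S^2$ and weakly conformal. If $K=0$, the nonconstant ones have the form $p+s\,\omega\circ g$, where $\omega$ is the inverse stereographic projection, $s\ne0$, and $g$ is rational \cite{BC}.

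We also need the inequality
\begin{equation}\label{eq:BMO}
|\V(u)|\le C\,[u]_{BMO(\R^2)}\,\D(u)\qquad(u\in\HH).
\end{equation}
It follows, by duality and density, from the fact that the Hardy space norm of $u_x\wedge u_y$ is at most $C\D(u)$ \cite{CLMS}.

Let $s_t=(3t/4\pi)^{1/3}$ and $\omega_{p,t}=p-s_t\omega\in M_t$. Then
\begin{equation}\label{eq:balls}
\E(\omega_{p,t})=St^{2/3}+\int_{B_{s_t}(p)}K\ \longrightarrow\ St^{2/3}\quad\text{as }|p|\to\infty .
\end{equation}
We set $S_K(t)=\inf_{M_t}\E$ and $\Gamma_K(t)=\sup_{p}\E(\omega_{p,t})$. Note that $S_K(t)=\inf_{M_t}\F_K$ as well, because a smooth map can be reparametrized so that $\D-\A$ is arbitrarily small (Morrey's lemma).

\begin{Lemma}\label{L:ineq}
(i) There is a nonincreasing function $\delta_K\le\kappa$, with $\delta_K(t)\to0$ as $t\to\infty$, such that
$$
(1-\delta_K(t))St^{2/3}\le S_K(t)\le St^{2/3}\le\Gamma_K(t)\le(1+\delta_K(t))St^{2/3}.
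$$
(ii) If $K\ge0$, then every $u\in M_t$ satisfies
$$
\E(u)\ge(1-\kappa)\D(u)+\kappa St^{2/3},\qquad \G(u)\ge(2-\kappa)St^{2/3}.
$$
\end{Lemma}

\Proof
By density it suffices to consider smooth $u\in M_t$. The winding number $w$ of $u$ is an integer-valued $L^1$ function with compact support, and
\begin{equation}\label{eq:w}
\int_{\R^2}X(u)\cdot u_x\wedge u_y=\int_{\R^3}w\,\mathrm{div}X\qquad\forall X\in C^1(\R^3,\R^3).
\end{equation}
Hence $\int w=t$, $\Q(u)=\int wK$, and the total variation of $w$ is at most $\D(u)$. For $j\ge1$ let $\Omega_j^\pm=\{\pm w\ge j\}$, and put $a_\pm=\sum_j\mathrm{Per}(\Omega_j^\pm)$. The coarea formula gives $a_++a_-\le\D(u)$. By rearrangement and the isoperimetric inequality, every set $\Omega$ of finite measure satisfies
\begin{equation}\label{eq:Hardy}
\int_\Omega\frac{2}{|p|}\,dp\le S|\Omega|^{2/3}\le\mathrm{Per}(\Omega).
\end{equation}
Since $\sum_j|\Omega_j^+|\ge t$, we get $a_+\ge St^{2/3}$, and so $a_-\le\D(u)-St^{2/3}$.

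(i) Define
$$
\delta_K(t)=\sup\Big\{S^{-1}|\Omega|^{-2/3}\int_\Omega|K|~\Big|~(1-\kappa)^3t\le|\Omega|<\infty\Big\}.
$$
By (\ref{eq:Hardy}), $\delta_K\le\kappa$. For every $\eps>0$ one has $|K|\le2\eps/|p|$ outside a ball, so $\delta_K(t)\to0$. The last three inequalities follow from (\ref{eq:balls}).

For the first one, the sets $\Omega_j^-$ give a nonnegative contribution by (\ref{eq:Hardy}), and therefore
$$
\E(u)\ge\sum_j\Big(\mathrm{Per}(\Omega_j^+)-\int_{\Omega_j^+}|K|\Big).
$$
If $|\Omega_j^+|\le(1-\kappa)^3t$, the $j$-th term is at least $(1-\kappa)S|\Omega_j^+|^{2/3}\ge St^{-1/3}|\Omega_j^+|$. Otherwise it is at least $(1-\delta_K(t))S|\Omega_j^+|^{2/3}$. In both cases it is at least $(1-\delta_K(t))St^{-1/3}\min\{|\Omega_j^+|,t\}$. We conclude by summing over $j$.

(ii) By (\ref{eq:Hardy}), $\Q(u)\ge-\kappa a_-$, which gives the first inequality. Let $J=|u|^{-1}u\cdot u_x\wedge u_y$, with $J=0$ where $u=0$. The field $X=p/\sqrt{|p|^2+\eps^2}$ satisfies $0\le\mathrm{div}X\le2/|p|$. Using it in (\ref{eq:w}) and letting $\eps\to0$, we find $\int J\ge-a_-$. As $0\le K(u)|u|\le2\kappa$,
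$$
\P(u)\ge-\kappa\int_{\R^2}(|J|-J)\ge-\kappa(\D(u)+a_-)\ge-\kappa\big(2\D(u)-St^{2/3}\big).
$$
Thus $\G(u)\ge2(1-\kappa)\D(u)+\kappa St^{2/3}\ge(2-\kappa)St^{2/3}$.
\qed

\begin{Remark}
If $K>0$, then $S_K(t)=St^{2/3}$ and this infimum is not attained, for any $t>0$. Indeed, by (ii) a minimizer would have $\D=St^{2/3}$ and would be a round sphere, contrary to (\ref{eq:balls}). So in the setting of Theorem \ref{T:CI} none of our solutions of positive volume is a minimizer.
\end{Remark}

\section{A finite-dimensional reduction}

\begin{Proposition}\label{P:small}
Let $K\in C^1(\R^3)$. Assume that, for some bounded open set $O\neq\varnothing$,
\begin{equation}\label{eq:O}
\max_{\overline O}K>\max_{\partial O}K\qquad\text{or}\qquad\min_{\overline O}K<\min_{\partial O}K .
\end{equation}
Then for every small $t>0$ there is an embedded stationary sphere of volume $t$.
\end{Proposition}

\Proof
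Fix $q>2$, denote by $\theta$ the points of the unit sphere, and let $W=\{f\in W^{2,q}(\S^2)~|~\int_{\S^2}f\theta=0\}$. For small $f\in W$, let $\Sigma_f=\partial\Omega_f$ be the radial graph $\theta\mapsto(1+f(\theta))\theta$, with outer normal $\nu_f$ and mean curvature $H[f]\in L^q(\S^2)$. The map $f\mapsto H[f]$ is smooth, $H[0]=2$, and its differential at $0$ is $-\Delta_{\S^2}-2$.

For parameters $(\eps,p)\in\R\times\R^3$, consider the system
\begin{equation}\label{eq:LS}
H[f]+\eps K\big(p+\eps(1+f)\theta\big)=\ell+\xi\cdot\theta,\qquad|\Omega_f|=\frac{4\pi}3
\end{equation}
in the unknowns $(f,\ell,\xi)\in W\times\R\times\R^3$. It is of class $C^1$ in all variables. At $\eps=0$ it is solved by $(0,2,0)$, for every $p$, and the linearization there is
$$
(f,\ell,\xi)\mapsto\Big(-\Delta_{\S^2}f-2f-\ell-\xi\cdot\theta,\ \int_{\S^2}f\Big).
$$
This is an isomorphism onto $L^q\times\R$, because the kernel of $\Delta_{\S^2}+2$ consists of the linear functions. The implicit function theorem gives a $C^1$ solution $(f,\ell,\xi)(\eps,p)$ near the compact set $\{0\}\times\overline O$. Since $f(0,p)=0$, we have $f=O(\eps)$ and $\partial_pf=o(1)$ in $W^{2,q}\subset C^1$, uniformly on $\overline O$.

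For small $\eps>0$ put
$$
J_\eps(p)=\eps^2\mathrm{Area}(\Sigma_f)+\int_{p+\eps\Omega_f}K,\qquad f=f(\eps,p).
$$
The unit sphere is critical for the area at fixed volume, so $\mathrm{Area}(\Sigma_f)=4\pi+O(\eps^2)$. Hence
$$
J_\eps(p)=4\pi\eps^2+\frac{4\pi}3\eps^3K(p)+O(\eps^4)\quad\text{uniformly on }\overline O .
$$
By (\ref{eq:O}), for all small $\eps$ the function $J_\eps$ has a maximum or a minimum at some $p_\eps\in O$.

When $p_j$ varies, the surface $p+\eps\Sigma_f$ moves with velocity $Y_j=e_j+\eps(\partial_{p_j}f)\theta$. Its volume is constant, so $\int_{\Sigma_f}Y_j\cdot\nu_f=0$. The first variation formula and (\ref{eq:LS}) give
$$
\partial_{p_j}J_\eps=\eps\int_{\Sigma_f}(\ell+\xi\cdot\theta)\,Y_j\cdot\nu_f=\eps\sum_{k=1}^3\Big(\frac{4\pi}3\delta_{jk}+o(1)\Big)\xi_k .
$$
Therefore $\xi(\eps,p_\eps)=0$. The embedded sphere $p_\eps+\eps\Sigma_f$ thus has mean curvature $\ell/\eps-K$, and it encloses the volume $4\pi\eps^3/3$. By elliptic regularity it is of class $C^{2,\alpha}$. A conformal parametrization of it, with $u_x\wedge u_y$ pointing outwards, is the required map.
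\qed

\section{Constrained Palais--Smale sequences}

We measure variations $\varphi\in\HH\cap L^\infty$ by the conformally invariant norm $|\varphi|_*=\|\nabla\varphi\|_2+\|\varphi\|_\infty$. For $u\in M_t$ we set
$$
\lambda(u)=\frac{\G(u)}{3t},\qquad
\Res(u)[\varphi]=\int_{\R^2}\nabla u\cdot\nabla\varphi+\int_{\R^2}\big(K(u)-\lambda(u)\big)\varphi\cdot u_x\wedge u_y ,
$$
and $\|\Res(u)\|=\sup_{|\varphi|_*\le1}\Res(u)[\varphi]$. For fixed $\varphi$, the map $u\mapsto\Res(u)[\varphi]$ is continuous, by dominated convergence.

A sequence $(u^n)\subset M_t$ is a \emph{Palais--Smale sequence at level $c$} if $\E(u^n)\to c$ and $\|\Res(u^n)\|\to0$. With our choice of $\lambda(u)$, the scaling identity of Lemma \ref{L:crit} holds exactly along the sequence, even if the sequence is unbounded. For $\V(v)>0$ we write $\N(v)=(t/\V(v))^{1/3}v\in M_t$.

\begin{Lemma}\label{L:unif}
As $|\varphi|_*\to0$,
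$$
\E(\N(u+\varphi))=\E(u)+\Res(u)[\varphi]+o(|\varphi|_*),
$$
uniformly for $u$ in any subset of $M_t$ on which $\E$ is bounded. In particular, every minimizing sequence for $S_K(t)$ is a Palais--Smale sequence.
\end{Lemma}

\Proof
By (\ref{eq:basic}), $\D(u)$ is bounded, and all the errors below are uniform in $u$. Since $K$ is bounded and uniformly continuous, (\ref{eq:dQ}) gives
$$
\E(u+\varphi)=\E(u)+\int_{\R^2}\big(\nabla u\cdot\nabla\varphi+K(u)\varphi\cdot u_x\wedge u_y\big)+o(|\varphi|_*).
$$
Moreover $\N(u+\varphi)=s(u+\varphi)$, with $s=1-\frac1{3t}\int\varphi\cdot u_x\wedge u_y+O(|\varphi|_*^2)$.

The field $X(p)=K(p)p$ is continuous and vanishes at infinity. So $X(\sigma(p+h))\to X(p)$ uniformly in $p$, as $\sigma\to1$ and $h\to0$. It follows that $\G(\sigma(u+\varphi))=\G(u)+o(1)$ for $\sigma$ between $1$ and $s$. By (\ref{eq:scale}),
$$
\E(s(u+\varphi))-\E(u+\varphi)=(s-1)\G(u)+o(|\varphi|_*),
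$$
and the expansion follows. If $\|\Res(u^n)\|$ stays away from zero, the expansion allows us to lower $\E(u^n)$ by a fixed amount within $M_t$. This is impossible along a minimizing sequence.
\qed

\begin{Definition}\label{D:split}
A number $c$ is a \emph{splitting level} at volume $t$ if there exist $\lambda>0$, numbers $t_1,t_2>0$ with $t_1+t_2=t$, and sequences $(u_i^n)\subset M_{t_i}$ such that
$$
\E(u_1^n)+\E(u_2^n)\to c,\qquad\G(u_i^n)\to3\lambda t_i\quad(i=1,2).
$$
\end{Definition}

We shall prove that compactness, up to translations, can fail only at splitting levels. In the next lemma $(p_n)\subset\R^3$ is either identically zero or divergent. For a continuous function $f$ vanishing at infinity, we put $f^\infty=f$ in the first case and $f^\infty=0$ in the second. All measures are regarded as measures on $\S^2$.

\begin{Lemma}\label{L:defect}
Let $r^n\to0$ weakly in $\HH$ and a.e., with $\frac12|\nabla r^n|^2\weak m$. Let $h\in\HH$ and $v^n=p_n+h+r^n$. Then
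\begin{equation}\label{eq:BL}
\D(v^n)=\D(h)+\D(r^n)+o(1),\qquad\V(v^n)=\V(h)+\V(r^n)+o(1).
\end{equation}
If $f\in C^0(\R^3)$ vanishes at infinity, then along a subsequence
$$
f(v^n)\,r^n_x\wedge r^n_y\weak\eta,\qquad f(v^n)\,v^n_x\wedge v^n_y\weak f^\infty(h)\,h_x\wedge h_y+\eta,
$$
where $\eta$ is a purely atomic measure and $|\eta|\le\|f\|_\infty m$.
\end{Lemma}

\Proof
For smooth $\varphi$, an integration by parts shows that $\V'(r^n)[\varphi]=\int\varphi\cdot r^n_x\wedge r^n_y\to0$. By (\ref{eq:Wente}) and density,
\begin{equation}\label{eq:jac}
\V'(r^n)[\varphi]\to0\qquad\forall\varphi\in\HH .
\end{equation}
Since $\V(h+r)=\V(h)+\V'(h)[r]+\V'(r)[h]+\V(r)$, we obtain (\ref{eq:BL}).

The functions $f(v^n)$ are bounded and converge a.e.\ to $f^\infty(h)$. Hence $f(v^n)\nabla h$ converges in $L^2$, and the mixed terms in $f(v^n)v^n_x\wedge v^n_y$ tend weakly to zero. The bound on $|\eta|$ is clear. It remains to show that $\eta$ is purely atomic. By uniform approximation of $f$ and the bound on $|\eta|$, we may assume that $f\in C_c^\infty$.

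Then $g^n=f(v^n)-f^\infty(h)$ is bounded in $L^\infty$ and tends weakly to zero in $H^1(\S^2)$. By (\ref{eq:jac}), $g^nr^n_x\wedge r^n_y\weak\eta$. Let $m'$ be a weak limit of $|\nabla g^n|^2+|\nabla r^n|^2$. For smooth $\zeta$, Rellich's theorem and (\ref{eq:Wente}) give
$$
\Big|\int\zeta^3d\eta\Big|=\lim_{n}\Big|\int_{\R^2}\zeta g^n(\zeta r^n)_x\wedge(\zeta r^n)_y\Big|\le C\Big(\int\zeta^2dm'\Big)^{3/2}.
$$
Thus $|\eta(B)|\le Cm'(B)^{3/2}$ for all Borel sets $B$. A set containing no atom of $m'$ can be divided into pieces of arbitrarily small $m'$-measure, so $\eta$ vanishes on it.
\qed

\begin{Proposition}\label{P:PS}
Let $(u^n)\subset M_t$ be a Palais--Smale sequence at a level $c$ which is not a splitting level. Up to a subsequence and to conformal reparametrizations, one of the following holds:
\begin{itemize}
\item[(A)] $u^n\to U$ in $\HH$, where $U$ is a simple stationary sphere of volume $t$ and $\E(U)=c$;
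\item[(B)] $c=St^{2/3}$ and $u^n-p_n\to U$ in $\HH$, where $|p_n|\to\infty$ and $U$ is a conformal diffeomorphism onto a round sphere.
\end{itemize}
\end{Proposition}

\Proof
\emph{Step 1: a nonconstant weak limit.} By (\ref{eq:basic}), $\D(u^n)$ is bounded and we may assume that $\lambda(u^n)\to\lambda>0$. By (\ref{eq:BMO}), the mean oscillation of $u^n$ on some disc is bounded below by a positive constant. After a translation and a dilation of $\R^2$, this disc is the unit disc.

If the averages of $u^n$ over $\S^2$ are bounded, put $p_n=0$. Otherwise let $p_n$ be these averages, and pass to a subsequence with $|p_n|\to\infty$. Along a further subsequence, $u^n=p_n+U+r^n$ with $r^n$ and $m$ as in Lemma \ref{L:defect}. By Rellich's theorem $U$ is not constant.

\emph{Step 2: the limit equation.} We apply Lemma \ref{L:defect} with $h=U$ and $f=K$, together with (\ref{eq:jac}). For every smooth $\varphi$ on $\S^2$ we get
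$$
\int_{\R^2}\big(\nabla U\cdot\nabla\varphi+(K^\infty(U)-\lambda)\varphi\cdot U_x\wedge U_y\big)+\int\varphi\cdot d\eta=0 .
$$
Every point of $\S^2$ admits cut-off functions, with values in $[0,1]$ and equal to $1$ near the point, whose support and Dirichlet integral are arbitrarily small. Testing with them shows that $\eta$ has no atoms, so $\eta=0$. Hence $U$ is a $C^2$ conformal solution of (\ref{eq:H}) with $K^\infty$ in place of $K$. Setting $u_1^n=p_n+U$ and $t_1=\V(U)$, we have $\G(u_1^n)\to3\lambda t_1$. By (\ref{eq:basic}), $t_1>0$.

\emph{Step 3: strong convergence.} Suppose that $m\ne0$, and let $z_1,z_2,\ldots$ be its atoms, if any. Since $U$ is bounded, there are smooth functions $\chi_k$, equal to $1$ near $z_1,\ldots,z_k$, with $\D(\chi_kU)\le1/k$. Put
$$
v^{n,k}=p_n+\chi_kU+r^n .
$$
Along a diagonal subsequence, apply Lemma \ref{L:defect} to $u^n$ and to every $v^{n,k}$, taking for $f$ the components of $Q_K(p)$ and of $K(p)p$. The atomic measures associated with $u^n$ and with $v^{n,k}$ agree at $z_1,\ldots,z_k$, because the maps agree near these points. Therefore, for $\mathcal I=\Q$ and for $\mathcal I=\P$,
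$$
\limsup_{n\to\infty}\big|\mathcal I(u^n)-\mathcal I(u_1^n)-\mathcal I(v^{n,k})\big|\le\frac Ck+C\sum_{j>k}m(\{z_j\}).
$$
By (\ref{eq:BL}) the same estimate holds for $\mathcal I=\D$ and for $\mathcal I=\V$.

Let $u_2^n=v^{n,k_n}$, with $k_n\to\infty$ slowly enough, and let $t_2=t-t_1$. Since $\G(u^n)\to3\lambda t$, we obtain
$$
\V(u_2^n)\to t_2,\quad\G(u_2^n)\to3\lambda t_2,\quad\D(u_2^n)\to m(\S^2)>0,\quad\E(u_1^n)+\E(u_2^n)\to c .
$$
By (\ref{eq:basic}), $t_2>0$. Multiplying $u_2^n$ by factors tending to $1$, we arrange that $u_2^n\in M_{t_2}$. As in the proof of Lemma \ref{L:unif}, this does not change the limits. So $c$ is a splitting level, a contradiction. Hence $m=0$ and $r^n\to0$ strongly.

\emph{Step 4: the limit is not a covering.} Suppose that $U=u_0\circ g$, where $u_0$ is a stationary sphere for $K^\infty$ and $g$ has degree $N\ge2$. By Lemma \ref{L:crit}, the sequences $p_n+u_0(z)$ and $p_n+u_0(z^{N-1})$ make $c$ a splitting level. So $U$ is simple. This gives (A) if $p_n=0$. If $|p_n|\to\infty$ it gives (B), by the classification of solutions for $K=0$.
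\qed

\section{A constrained minimax result}

\begin{Proposition}\label{P:minimax}
If $[S_K(t),\Gamma_K(t)]$ contains no splitting level at volume $t$, then there is a simple stationary sphere $u$ of volume $t$ with $\E(u)\le\Gamma_K(t)$.
\end{Proposition}

\Proof
If $S_K(t)<St^{2/3}$, we apply Lemma \ref{L:unif} and Proposition \ref{P:PS} to a minimizing sequence. So assume that $S_K(t)=St^{2/3}$, and set
$$
\B(u)=\int_{\R^2}\frac{u}{1+|u|}\,|\nabla u|^2,\qquad b=\inf\{\E(u)~|~u\in M_t,\ \B(u)=0\}.
$$
The map $\B$ is continuous and conformally invariant. If $b=St^{2/3}$, there is a minimizing sequence for $S_K(t)$ with $\B(u^n)=0$. Alternative (B) would give $|\B(u^n)|\to2\D(U)>0$, so (A) holds and we are done.

Suppose now that $b>St^{2/3}$. By (\ref{eq:balls}) we can fix $R>s_t$ such that $c_0:=\max_{|p|=R}\E(\omega_{p,t})<b$. Define
$$
\Phi=\{\phi\in C^0(\overline{B_R},M_t)~|~\phi(p)=\omega_{p,t}\text{ for }|p|=R\},\qquad c=\inf_{\phi\in\Phi}\max_{\overline{B_R}}\E\circ\phi .
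$$
For $|p|=R$ one has $p\cdot\omega_{p,t}>0$ pointwise, hence $p\cdot\B(\omega_{p,t})>0$. By Brouwer's theorem, $\B\circ\phi$ has a zero for every $\phi\in\Phi$. Thus $c_0<b\le c\le\Gamma_K(t)$. As $c>St^{2/3}$, by Proposition \ref{P:PS} it suffices to find a Palais--Smale sequence at level $c$.

If there is none, there exists $0<\eps<(c-c_0)/2$ such that $\|\Res(u)\|>2\eps$ whenever $|\E(u)-c|\le2\eps$. Choose $\delta\in(0,1)$ such that the remainder in Lemma \ref{L:unif} is at most $\eps|\varphi|_*$ for $|\varphi|_*\le\delta$ and $\E(u)\le c+2\eps$. Then take $\phi\in\Phi$ with $\max\E\circ\phi<c+\eps\delta$.

On the compact set $\{\E\circ\phi\ge c-2\eps\}$, a finite partition of unity provides a continuous map $p\mapsto\varphi_p$ with $|\varphi_p|_*\le1$ and $\Res(\phi(p))[\varphi_p]<-2\eps$. Let $\chi\colon\overline{B_R}\to[0,1]$ be continuous, equal to $1$ where $\E\circ\phi\ge c-\eps$ and to $0$ where $\E\circ\phi\le c-2\eps$. Then $\tilde\phi(p)=\N(\phi(p)+\delta\chi(p)\varphi_p)$ defines an element of $\Phi$, and
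$$
\E(\tilde\phi(p))\le\E(\phi(p))-\eps\delta\chi(p)<c\qquad\forall p\in\overline{B_R}.
$$
This contradicts the definition of $c$.
\qed

We now locate the splitting levels.

\begin{Lemma}\label{L:abc}
In cases (a), (b) and (c) of Theorem \ref{T:simple}, every splitting level at volume $t$ is larger than $\Gamma_K(t)$.
\end{Lemma}

\Proof
Let $c$, $t_i$ and $u_i^n$ be as in Definition \ref{D:split}, with $t_2\le t_1$. Along a subsequence, put
$$
x=\Big(\frac{t_2}{t_1}\Big)^{1/3},\qquad d_i=\lim_n\frac{\D(u_i^n)}{St_1^{2/3}},\qquad\Psi(x)=\frac{1+x^2}{(1+x^3)^{2/3}}.
$$
Then $t=(1+x^3)t_1$, $d_1\ge1$ and $d_2\ge x^2$. The two parts share the multiplier, so $\lim\G(u_1^n)=x^{-3}\lim\G(u_2^n)$. By (\ref{eq:basic}) and Lemma \ref{L:ineq} (ii), this gives
\begin{equation}\label{eq:d1}
d_1\ge\frac\gamma x,\qquad\text{with }\ \gamma=\frac{1-\kappa}{1+\kappa}\ \text{ in general, and }\ \gamma=\frac{2-\kappa}{2+2\kappa}\ \text{ if }K\ge0 .
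\end{equation}
On $[0,1]$ we have $\Psi'(x)=2x(1-x)(1+x^3)^{-5/3}\in[0,\frac12]$. We claim that, if $\gamma\ge5/7$,
\begin{equation}\label{eq:num}
\Psi(x)+\frac{d_1-1}{2(1+x^3)^{2/3}}\ge\Psi\Big(\frac57\Big)=\frac{74}{468^{2/3}}>\frac{49}{40}.
\end{equation}
The first inequality is clear for $x\ge5/7$. For $x<5/7$ one has $x(1+x^3)^{2/3}<1$. So by (\ref{eq:d1}) the second summand is at least $\frac12(\frac57-x)$, which is at least $\Psi(\frac57)-\Psi(x)$. The last inequality holds because $74^3/468^2>1.85>(49/40)^3$.

In case (b) take $\kappa=1/10$, so that $\gamma=9/11>5/7$. By (\ref{eq:basic}) and (\ref{eq:num}),
$$
\frac{c}{St^{2/3}}\ge\frac9{10}\,\frac{d_1+x^2}{(1+x^3)^{2/3}}>\frac9{10}\cdot\frac{49}{40}>1+\kappa .
$$
In case (c) take $\kappa=9/40$, so that $\gamma=71/98>5/7$. By Lemma \ref{L:ineq} (ii) and (\ref{eq:num}),
$$
\frac{c}{St^{2/3}}\ge\frac{1+x^2+(1-\kappa)(d_1-1)}{(1+x^3)^{2/3}}>\frac{49}{40}=1+\kappa .
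$$
In both cases $c>\Gamma_K(t)$, by Lemma \ref{L:ineq} (i).

In case (a), let $\gamma=(1-\kappa)/(1+\kappa)$ and suppose that $c\le\Gamma_K(t)$. Then $(1-\kappa)d_1\le2(1+\kappa)$, and (\ref{eq:d1}) yields $x\ge x_0:=\gamma^2/2$. Hence $t_1\ge t_2\ge x_0^3t/2$. Since $c\ge S_K(t_1)+S_K(t_2)$, Lemma \ref{L:ineq} (i) gives
$$
\big(1-\delta_K(x_0^3t/2)\big)\Psi(x_0)\le1+\delta_K(t).
$$
As $\Psi(x_0)>1$, this is false for large $t$.
\qed

\begin{Lemma}\label{L:d}
If $k_0<2(2^{1/3}-1)$, then $S_K(t)$ is not a splitting level at volume $t$.
\end{Lemma}

\Proof
Take $\kappa=k_0/2$ and suppose that $S_K(t)$ is a splitting level. Along a subsequence, let $D_i>0$ and $E_i$ be the limits of $\D(u_i^n)$ and $\E(u_i^n)$. Put $y=t_2/t_1$ and $L(y)=(1+y)^{2/3}-1$. Dilating $u_1^n$ to volume $t$ and using (\ref{eq:basic}) and (\ref{eq:scale}), we find
$$
E_1+E_2=S_K(t)\le E_1+(1+\kappa)L(y)D_1 .
$$
Hence $(1-\kappa)D_2\le(1+\kappa)L(y)D_1$. In the same way $(1-\kappa)D_1\le(1+\kappa)L(1/y)D_2$. Therefore
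$$
\Big(\frac{1-\kappa}{1+\kappa}\Big)^2\le L(y)L(1/y).
$$
With $\sigma=(1+y)^{1/3}$ one has $yL'(y)/L(y)=\frac23\big(1+\frac1{\sigma^2+\sigma}\big)$, which is decreasing. So $s\mapsto\log L(e^s)$ is concave, and $L(y)L(1/y)\le L(1)^2=(2^{2/3}-1)^2$. It follows that $1+\kappa\ge2^{1/3}$, contrary to the assumption.
\qed

\section{Proofs of Theorems \ref{T:main} and \ref{T:simple}}

The last ingredient is an embeddedness criterion. The bound $|K(p)|\le k_0/|p|$ does not control the $L^2$ norm of the mean curvature near the origin, so we argue by blow-up. We use two consequences of Allard's compactness and regularity theorems \cite{All}, for integral $2$-varifolds in $\R^3$.
\begin{itemize}
\item A sequence with locally bounded masses, whose first variations tend to zero locally in total variation, subconverges to a stationary integral varifold.
\item There is $\delta_0\in(0,1)$ such that a nonzero stationary integral varifold, whose mass in $B_r(0)$ is at most $(1+\delta_0)\pi r^2$ for all large $r$, is a plane of multiplicity one.
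\end{itemize}

\begin{Lemma}\label{L:emb}
There is an absolute constant $k_*\in(0,1/5]$ with the following property. If $K\in C^1(\R^3)$ satisfies $(K_1)$--$(K_2)$ with $k_0\le k_*$, then every stationary sphere $u$ of volume $t$ with $\E(u)\le(1+k_0/2)St^{2/3}$ is an embedding.
\end{Lemma}

\Proof
Otherwise there are counterexamples $u^n$, for weights with constants $k_n\to0$. Replacing $u$ by $u/s$ and $K$ by $sK(s\,\cdot)$ does not change $k_0$, so we may assume that $t=4\pi/3$. By (\ref{eq:basic}), the multipliers $\lambda_n$ are positive and bounded, and $\D(u^n)\to4\pi$.

Thus $(u^n)$ is a minimizing sequence for the problem with $K=0$. By Lemmas \ref{L:unif} and \ref{L:d} and Proposition \ref{P:PS}, after reparametrizations and translations it subconverges in $\HH$ to a conformal diffeomorphism onto the unit sphere. The area measures $\mu_n$ of the translated surfaces, counted with multiplicity, then converge narrowly to the area measure of that sphere.

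Fix $r_0>0$ such that the unit sphere has area less than $(1+\delta_0/2)\pi r^2$ in every closed ball of radius $r\le r_0$. Set
$$
\Theta_n(r)=\sup_{p\in\R^3}\frac{\mu_n(\overline{B_r(p)})}{\pi r^2},\qquad r_n=\sup\{r\le r_0~|~\Theta_n(r)\ge1+\delta_0\}.
$$
As $u^n$ has a double point or a branch point, $\mu_n$ has density at least $2$ somewhere. So $r_n>0$. Since $r^2\Theta_n(r)$ is nondecreasing, there are points $q_n$ with $\mu_n(\overline{B_{r_n}(q_n)})\ge(1+\delta_0/2)\pi r_n^2$. By narrow convergence and the choice of $r_0$, we have $r_n\to0$.

Rescale by $p\mapsto(p-q_n)/r_n$. The new surfaces $\Sigma_n$ have area measures $\tilde\mu_n$ with
\begin{equation}\label{eq:mass}
\tilde\mu_n(\overline{B_1})\ge(1+\delta_0/2)\pi,\qquad\tilde\mu_n(B_r)\le(1+\delta_0)\pi r^2\quad\text{for }1<r\le r_0/r_n .
\end{equation}
Their mean curvatures satisfy $|H_n|\le r_n\lambda_n+k_n/|p-o_n|$ for suitable points $o_n$.

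Let $0\le\zeta\in C_c^\infty(\R^3)$ and $\rho=(|p-o_n|^2+\eps^2)^{1/2}$. The tangential divergence of $(p-o_n)/\rho$ is at least $1/\rho$. We insert $X=\zeta\,(p-o_n)/\rho$ in the first variation formula $\int\mathrm{div}_{\Sigma_n}X\,d\tilde\mu_n=\int H_nX\cdot\nu\,d\tilde\mu_n$, and let $\eps\to0$. This gives
$$
(1-k_n)\int\frac{\zeta}{|p-o_n|}\,d\tilde\mu_n\le\int\big(|\nabla\zeta|+r_n\lambda_n\zeta\big)\,d\tilde\mu_n\le C(\zeta).
$$
Hence $\int\zeta|H_n|\,d\tilde\mu_n\to0$, and a subsequence of $(\Sigma_n)$ converges to a stationary integral varifold. By (\ref{eq:mass}) the limit is nonzero and is a plane of multiplicity one. Its mass in $\overline{B_1}$ is then at most $\pi$, which contradicts the first inequality in (\ref{eq:mass}).
\qed

\noindent\textit{Proof of Theorem \ref{T:main}.}
If $K\equiv0$, round spheres give (i). Otherwise (\ref{eq:O}) holds for a large ball $O$, both for $K$ and for $-K$, and (i) follows from Proposition \ref{P:small}.

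Now fix $t\neq0$. For every integer $N>|t|/t_0$, let $u_N$ be an embedded stationary sphere of volume $t/N$. By Lemma \ref{L:crit}, $z\mapsto u_N(z^N)$ is a stationary sphere of volume $t$ and belongs to $\mathrm{Crit}_{\F_K}(t)$. Its image bounds a region of measure $|t|/N$, so the images are distinct.
\qed

\noindent\textit{Proof of Theorem \ref{T:simple}.}
In cases (a), (b) and (c), we combine Lemma \ref{L:abc} with Proposition \ref{P:minimax}. In case (d) we may assume that $K\not\equiv0$, and then $S_K(t)<St^{2/3}$ by (\ref{eq:balls}). By Lemmas \ref{L:unif} and \ref{L:d}, alternative (A) of Proposition \ref{P:PS} holds for a minimizing sequence.

In all cases $\F_K(u)=\E(u)\le\Gamma_K(t)\le(1+k_0/2)St^{2/3}$. The last assertion follows from case (b) and Lemma \ref{L:emb}.
\qed

\begin{Remark}
The proof of Theorem \ref{T:main} works for every $K\in C^1(\R^3)$ satisfying (\ref{eq:O}), whatever its behavior at infinity. Some hypothesis is needed: for $K(p)=p_3$, integrating the third component of (\ref{eq:H}) gives $\V(u)=0$.
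\end{Remark}

\section{Proof of Theorem \ref{T:no}}

The weight consists of two deep cylindrical wells separated by a thin barrier. We show that a connected drop cannot have one and a half times the volume of a well. In this section $r$ is the distance from the vertical axis, $z$ is the height, and $R$ is a large constant.

Let $\phi(r)$ be smooth and nonincreasing, with $\phi=1$ on $[0,R]$ and $\phi=0$ on $[R+1,\infty)$. Let $h(z)\ge0$ be smooth, even, and nonincreasing on $[2,\infty)$, with $h=10$ on $[2,R]$ and $h=0$ on $[0,1]\cup[R+1,\infty)$. Set
$$
g(r,z)=\phi(r)h(z)+R^{-2}e^{-r^2-z^2},\qquad K=-g,\qquad t=\tfrac32\pi R^3 .
$$
Suppose that a compact connected embedded $C^2$ surface $\Sigma=\partial\Omega$, with outer normal $\nu$, has mean curvature $H=\lambda+g$, and that $|\Omega|=t$.

\medskip
\emph{Step 1: symmetry.} We use Alexandrov's reflection method \cite{Ale}. Fix a horizontal unit vector $e$ and move the plane $\{p\cdot e=\tau\}$ from $\tau=+\infty$. Suppose that the first critical position has $\tau>0$. The reflected cap then touches $\Sigma$ from inside, at an interior point or at a point of the plane.

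Since $g$ is strictly decreasing in $r$, the mean curvature of the reflected cap is strictly less than $\lambda+g$ off the plane. The comparison principle rules out an interior contact, and Hopf's boundary lemma rules out a contact on the plane. So no $\tau>0$ is critical, for any $e$.

It follows that $\Omega$ is rotationally symmetric, that its horizontal sections are discs, and that $\nu\cdot e_r>0$ off the axis. Thus
$$
\Omega=\{r<f(z),\ z_-<z<z_+\},
$$
where $f$ is positive and $C^2$ in $(z_-,z_+)$, and $f(z_\pm)=0$. Write $\nu=\cos\vartheta\,e_r+\sin\vartheta\,e_3$ with $|\vartheta|<\pi/2$. The curvature $k$ of the profile is the derivative of $\vartheta$ with respect to arc length, and
\begin{equation}\label{eq:ode}
f'=-\tan\vartheta,\qquad k=(\sin\vartheta)'=H-\frac{\cos\vartheta}{f}.
\end{equation}
In particular, $H\ge1/f$ at a maximum point of $f$.

\medskip
\emph{Step 2: the flux.} The function
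$$
F(z)=f\cos\vartheta-\int_0^{f(z)}(\lambda+g(r,z))\,r\,dr
$$
tends to $0$ at $z_\pm$. By (\ref{eq:ode}), $F'=-\int_0^{f}\partial_zg\;r\,dr$, which is positive for $z\ge2$. Hence $z_-<2$, and $F<0$ on $[2,z_+)$. Since $g(r,z)\le g(0,z)$, we obtain
\begin{equation}\label{eq:flux}
\frac{\cos\vartheta}{f}\le\frac{\lambda+g(0,z)}2\qquad\text{for }2\le z<z_+ .
\end{equation}
The same conclusions hold for the image of $\Sigma$ under $z\mapsto-z$.

\medskip
\emph{Step 3: $\lambda\ge-2$.} Suppose that $\lambda<-2$. Then $H<-1$ wherever $\phi h=0$, and so $\max f\le R+1$. Moreover $(\sin\vartheta)'<-1$ for $|z|\le1$ and for $|z|\ge R+1$. Hence $(z_-,z_+)$ contains no interval of length $2$ in these ranges. Up to reflection $z_->-1$, and $z_+\le R+3$ because $z_-<2$. Thus $|\Omega|\le\pi(R+1)^2(R+4)<t$, a contradiction.

\medskip
\emph{Step 4: a well which is entered is almost filled.} In the rectangle $\{r\le R,\ 2\le z\le R\}$, (\ref{eq:ode}) and (\ref{eq:flux}) give
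$$
k\ge\lambda+10-\frac{\lambda+11}{2}\ge\frac72>\pi .
$$
So this rectangle contains no arc of the profile of length $1$.

Assume that $z_+\ge3$. If $f(z)\le R-1$ for some $z\in[3,\min\{z_+,R\}]$, consider the arc of length $1$ which ends at $(f(z),z)$ from below. It exists because $z_-<2$, and it lies in the rectangle, which is impossible. Therefore $z_+>R$ and $f>R-1$ on $[3,R]$.

The symmetric statement holds if $z_-\le-3$. Since $2\pi(R-1)^2(R-3)>t$, the two cases cannot both occur. Up to reflection, $z_->-3$. Furthermore, $f(z_0)>R-1$ for some $z_0\le3$. Indeed, if $z_+\ge3$ we take $z_0=3$, and otherwise we use $6\pi(R-1)^2<t$.

\medskip
\emph{Step 5: an upper bound for $\lambda$.} Consider the paraboloids
$$
z=z_0-s\Big(1-\frac{r^2}{(R-1)^2}\Big),\qquad r\le R-1,\quad s\ge0 .
$$
For $s=0$ this is a disc contained in $\Omega$, and the boundary circle does not move with $s$. As $z_->-3$, there is a first $s<6$ at which the paraboloid touches $\Sigma$ from inside. At the contact point $\lambda<H\le4s/(R-1)^2$. Consequently
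$$
\lambda+g\le\eta:=\frac{25}{(R-1)^2}\qquad\text{wherever } r\ge R+1\text{ or }z\ge R+1 .
$$

\medskip
\emph{Step 6: conclusion.} Suppose that $\max f=f(z_1)>R+1$. Then $f(z_1)\ge1/\eta$. For $0\le z-z_1\le1/(2\eta)$, as long as $f>R+1$, (\ref{eq:ode}) gives $\sin\vartheta\le1/2$. Hence $f'\ge-1$ and $f\ge1/(2\eta)$. Since $1/(2\eta)>R+1$ for large $R$, these bounds persist on the whole interval. Then $|\Omega|\ge\pi(2\eta)^{-3}$, which is of order $R^6$ and exceeds $t$. So $f\le R+1$.

For $R+1\le z<z_+$, (\ref{eq:flux}) now gives $\cos\vartheta\le\eta(R+1)/2\le13/R$, and so $|f'|\ge R/14$. Thus $f$ is monotone there, and $z_+\le R+16$. We conclude that
$$
|\Omega|\le\pi(R+1)^2(R+19)<t
$$
for large $R$. This contradiction proves the theorem.
\qed

\end{document}
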